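\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Area}{Area}

\title[Failure of the energy identity]{\bf A short proof that the energy identity fails for $\alpha$-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Wang that a sequence of $\alpha$-harmonic
two-spheres with bounded energy can violate the energy identity. The loss of energy is obtained
from a winding number and H\"older's inequality, and it occurs for every Riemannian metric on
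$\T^3\#\T^3$.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $S^2$ be the unit sphere and let $(N,h)$ be a closed Riemannian manifold, viewed as a
submanifold of a Euclidean space. For a map $u:S^2\to N$, a set $\Omega\subset S^2$ and a number
$\alpha>1$, put
$$E(u,\Omega)=\frac12\int_\Omega|\nabla u|^2dV,\qquad
E_\alpha(u)=\frac12\int_{S^2}\big\{(1+|\nabla u|^2)^\alpha-1\big\}dV,$$
and $E(u)=E(u,S^2)$. Harmonic maps are the critical points of $E$, and $\alpha$-harmonic maps are
those of $E_\alpha$. Since $(1+t)^\alpha-1\geq\max\{t,t^\alpha\}$ for $t\geq0$, we have
\begin{equation}\label{compare}
E(u)\leq E_\alpha(u),\qquad \int_{S^2}|\nabla u|^{2\alpha}dV\leq 2E_\alpha(u).
\end{equation}

Sacks and Uhlenbeck \cite{SU} produced harmonic maps from $\alpha$-harmonic ones by letting
$\alpha$ decrease to $1$. If $\alpha_k\to1$ and the maps $u_k$ are $\alpha_k$-harmonic with
$E_{\alpha_k}(u_k)$ bounded, then a subsequence converges to a harmonic map $v^0$ outside a finite
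set, and rescaling near that set yields finitely many harmonic spheres $v^1,\dots,v^m$, the bubbles.
The \emph{energy identity} is the statement that these maps account for all of the energy:
\begin{equation}\label{identity}
\lim_{k\to\infty}E_{\alpha_k}(u_k)=\sum_{i=0}^mE(v^i).
\end{equation}

The identity holds for minimizers in a fixed homotopy class (Chen and Tian \cite{CT}), for suitable
min-max sequences (Jost \cite{J}, Lamm \cite{L}), for round spheres as targets (Li and Zhu
\cite{LZ}) and for homogeneous targets (Bayer and Roberts \cite{BR}). For a general sequence, Li and
Wang \cite{LW1} expressed the defect in \eqref{identity} through the scales of the bubbles. Di Matteo
and Lamm \cite{DL} have recently obtained such formulas in all dimensions.

In \cite{LW2}, Li and Wang proved that \eqref{identity} can be false. They minimize $E_{\alpha_k}$ in
varying homotopy classes of maps into $\T^3\#\T^3$, with a specially designed metric. Using the
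harmonic map equation and the monotonicity formula for varifolds, they show that the energies of all
low-energy harmonic spheres are multiples of one number. They compute the infimum of $E$ in each
class by a blow-up analysis and the energy identity for minimizers. A continuity argument in $\alpha$
then gives minimizers whose $\alpha$-energy is not such a multiple. This construction has been
adapted to $\varepsilon$-harmonic maps in \cite[Section 4]{BR} and to free boundary problems by Gao
and Zhu \cite{GZ}.

In this paper we estimate the lost energy directly, without determining the bubbles. For an
\emph{arbitrary} metric on $\T^3\#\T^3$ and for $\alpha_k=1+k^{-2}$, Theorem \ref{main} gives
minimizing $\alpha_k$-harmonic maps $u_k$ with bounded $\alpha_k$-energy, and a number $\delta>0$,
such that
$$\liminf_{k\to\infty}E_{\alpha_k}(u_k)\geq\liminf_{k\to\infty}E(u_k)\geq\sum_{i=0}^mE(v^i)+\delta .$$
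Thus the identity fails for the Dirichlet energy too. In \cite[Remark 3.7]{LW2} this last conclusion
relies on a further argument from \cite{LW1}.

The proof has three steps. A test map bounds $E_{\alpha_k}(u_k)$. A winding number shows that $u_k$,
lifted to a covering space, has oscillation at least of order $k=(\alpha_k-1)^{-1/2}$. Finally, the
limit map and the bubbles contribute only a bounded amount to the integral which controls this
oscillation, so H\"older's inequality forces a definite amount of energy to lie elsewhere. None of
these steps uses the Euler--Lagrange equation, a classification of harmonic spheres, or any known form
of the energy identity.

The manifold, and the test maps made of two spheres joined by a long curve, are taken from Li and Wang
\cite{LW1,LW2}, who were motivated by an example of Duzaar and Kuwert \cite{DK}. The length scale
$(\alpha-1)^{-1/2}$ is suggested by the energy and neck length formulas of \cite{LW1}, although we do
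not use them. The potential estimate in Section 2 is the classical one behind Morrey's inequality; see
\cite[Section 7.8]{GT}. Our contribution is Lemma \ref{loss} and its use in place of the quantization
of energy.

The proof of the theorem ends in Section 3. The examples of \cite{LW2} have the additional feature
that their $\alpha$-energy can be prescribed in a certain interval. We recover this, for a larger
interval, in Section 4.

\section{\bf $\alpha$-harmonic maps and loss of energy}

We use the following basic existence and regularity theorem \cite[Section 2]{SU}.

\begin{thm}[Sacks--Uhlenbeck]\label{existence}
There is $\alpha_0\in(1,2)$ such that, for $1<\alpha<\alpha_0$, each free homotopy class of maps
$S^2\to N$ contains a smooth map which minimizes $E_\alpha$ among the $W^{1,2\alpha}$ maps in that
class. In particular, this map is $\alpha$-harmonic.
\end{thm}

Next we fix the meaning of the right side of \eqref{identity}. We say that a sequence of smooth maps
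$u_k:S^2\to N$ has \emph{limit} $v^0$ and \emph{bubbles} $v^1,\dots,v^m$, where $m\geq0$ and the
$v^i:S^2=\C\cup\{\infty\}\to N$ are smooth, if there are finite sets $\mathcal A^i$ such that
\begin{align*}
u_k&\to v^0&&\text{in }C^1_{loc}(S^2\setminus\mathcal A^0),\\
u_k(x_k^i+\lambda_k^iz)&\to v^i(z)&&\text{in }C^1_{loc}(\C\setminus\mathcal A^i),\quad 1\leq i\leq m.
\end{align*}
Here the stereographic coordinate is chosen so that $\infty\notin\mathcal A^0$, each sequence $x_k^i$
converges to a point of $\mathcal A^0$, and $0<\lambda_k^i\to0$. As usual, no bubble is counted twice:
\begin{equation}\label{distinct}
\frac{\lambda_k^i}{\lambda_k^j}+\frac{\lambda_k^j}{\lambda_k^i}
+\frac{|x_k^i-x_k^j|}{\lambda_k^i+\lambda_k^j}\to\infty\qquad(1\leq i<j\leq m).
\end{equation}
This is the convergence that the standard blow-up procedure gives for a subsequence of
$\alpha_k$-harmonic maps with bounded $\alpha_k$-energy \cite{SU,LW1}. Our estimates hold for any
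finite family of bubbles, so we need nothing about how they are found.

\begin{lem}\label{loss}
Let $\alpha_k\in(1,2)$ tend to $1$, and let $u_k:S^2\to N$ be smooth maps with
$E_{\alpha_k}(u_k)\leq\Lambda$, limit $v^0$ and bubbles $v^1,\dots,v^m$. Suppose that there are
smooth functions $f_k:S^2\to\R$ and a number $\ell>0$ such that
$$|\nabla f_k|\leq|\nabla u_k|\qquad\text{and}\qquad\sqrt{\alpha_k-1}\,\osc f_k\geq\ell .$$
Then, for some $\delta>0$ depending only on $\ell$ and $\Lambda$,
$$\liminf_{k\to\infty}E(u_k)\geq\sum_{i=0}^mE(v^i)+\delta .$$
\end{lem}

\begin{proof}
We start with two inequalities. Let $f$ be a smooth function on $S^2$ with mean $\bar f$. Choose $x$
with $|f(x)-\bar f|\geq\frac12\osc f$, and let $(r,\theta)$ be geodesic polar coordinates at $x$.
Integration by parts in $r$ gives
$$4\pi\big(\bar f-f(x)\big)=\int_0^{2\pi}\!\!\int_0^\pi(1+\cos r)\,\partial_rf\,dr\,d\theta
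=\int_{S^2}\cot\frac r2\;\partial_rf\,dV .$$
Since $\cot\frac r2\leq\frac2r$, it follows that
\begin{equation}\label{potential}
\osc f\leq\int_{S^2}\frac{|\nabla f|}{r}\,dV .
\end{equation}
For $1<\alpha<2$ we have
$$\|r^{-1}\|_{L^{1+1/\alpha}}\leq\Big(2\pi\int_0^\pi r^{-1/\alpha}dr\Big)^{\frac{\alpha}{1+\alpha}}
\leq\Big(\frac{4\pi^2}{\alpha-1}\Big)^{\frac12+\frac{\alpha-1}{2+2\alpha}}
\leq\frac{C_0}{\sqrt{\alpha-1}}$$
with an absolute constant $C_0$, because $t^{-t}$ is bounded on $(0,1)$. By the Cauchy--Schwarz
inequality and \eqref{compare},
$\int_\Omega|\nabla u|^{1+\alpha}dV\leq(4E(u,\Omega)E_\alpha(u))^{1/2}$. So H\"older's inequality gives,
for every smooth map $u$ and every measurable set $\Omega$,
\begin{equation}\label{holder}
\sqrt{\alpha-1}\int_\Omega\frac{|\nabla u|}{r}\,dV\leq
C_0\big(4E(u,\Omega)E_\alpha(u)\big)^{\frac1{2+2\alpha}} .
\end{equation}

Now fix compact sets $K^0\subset S^2\setminus\mathcal A^0$ and $K^i\subset\C\setminus\mathcal A^i$,
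possibly empty, such that $\nabla v^i\neq0$ on $K^i$ for $0\leq i\leq m$. Put
$$\lambda_k^0=1,\qquad G_k^0=K^0,\qquad G_k^i=x_k^i+\lambda_k^iK^i,\qquad
\Omega_k=S^2\setminus\bigcup_{i=0}^mG_k^i .$$
By the $C^1$ convergence there is a constant $R$, depending on these compact sets but not on $k$,
such that for large $k$
\begin{equation}\label{regions}
\diam G_k^i\leq R\lambda_k^i,\qquad R^{-1}\leq\lambda_k^i|\nabla u_k|\leq R\quad\text{on }G_k^i .
\end{equation}
If $G_k^i$ meets $G_k^j$, then $\lambda_k^i$ and $\lambda_k^j$ are comparable by \eqref{regions},
and for $i,j\geq1$ also $|x_k^i-x_k^j|=O(\lambda_k^i+\lambda_k^j)$. In view of \eqref{distinct} and
$\lambda_k^1,\dots,\lambda_k^m\to0$, the sets $G_k^0,\dots,G_k^m$ are therefore disjoint for large $k$.
By conformal invariance of $E$,
\begin{equation}\label{split}
E(u_k)=\sum_{i=0}^mE(v^i,K^i)+E(u_k,\Omega_k)+o(1).
\end{equation}

A set $G\subset S^2$ of diameter at most $\rho$ satisfies, wherever the centre $x$ lies,
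$$\int_G\frac{dV}{r}\leq\int_{\{r<\rho\}}\frac{dV}{r}+\frac{\Area(G)}{\rho}\leq3\pi\rho .$$
Hence $\int_{G_k^i}|\nabla u_k|\,r^{-1}dV\leq3\pi R^2$ by \eqref{regions}. Applying \eqref{potential}
to $f_k$, and \eqref{holder} to $u_k$ on $\Omega_k$, we obtain
$$\ell\leq3\pi(m+1)R^2\sqrt{\alpha_k-1}+C_0\big(4\Lambda E(u_k,\Omega_k)\big)^{\frac1{2+2\alpha_k}} .$$
The first term on the right tends to zero, so
$$\liminf_{k\to\infty}E(u_k,\Omega_k)\geq\delta:=\frac{\ell^4}{4\Lambda C_0^4}.$$
This number does not depend on the sets $K^i$, which can be chosen with $E(v^i,K^i)$ arbitrarily
close to $E(v^i)$. The lemma now follows from \eqref{split}.
\end{proof}

\section{\bf Construction of the counter-example}

\subsection{The manifold $(N,h)$}

Let $B$ be the open ball of radius $\frac14$ about $0$ in $\T^3=\R^3/\Z^3$. Choose a smooth function
$F$ on $\T^3$ which equals $|y|^2-\frac1{16}$ near $\overline B$ and is positive outside
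$\overline B$. Set
$$N=\{(y,t)\in\T^3\times\R:\ t^2=F(y)\}.$$
Since $0$ is a regular value of $F$, this is a smooth closed manifold. It consists of two copies of
$\T^3\setminus B$ joined along the sphere $M=\partial B\times\{0\}$, so it is $\T^3\#\T^3$. The
projection $P(y,t)=y$ maps $N$ into $\T^3\setminus\{0\}$. Let $h$ be any Riemannian metric on $N$,
and let $L$ be a Lipschitz constant of $P$ for this metric.

\subsection{The homotopy classes $[w_k]$}

We use the coordinates $z=e^{s+i\theta}$ on $S^2$, in which the metric is
$(ds^2+d\theta^2)/\cosh^2s$. Fix a point $q\in M$ and the following two smooth maps:
\begin{enumerate}
\item a map $\sigma:S^2\to M$ of degree one which equals $q$ near the hemisphere $\{s\leq0\}$;
\item a curve $\gamma:\R\to N$ of period $1$ which equals $q$ near the integers, such that the loop
$P\circ\gamma|_{[0,1]}$ represents $e_1=(1,0,0)\in\Z^3=\pi_1(\T^3)$.
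\end{enumerate}
Such a curve exists because the preimage of $\T^3\setminus B$ in $\R^3$ is path connected. For an
integer $k\geq1$ and a number $a\geq1$, define a smooth map $w_k:S^2\to N$ by
$$w_k(s,\theta)=\begin{cases}
\gamma\big(\frac{s}{ak}\big),&|s|\leq ak^2,\\[1ex]
\sigma(|s|-ak^2,\theta),&|s|\geq ak^2 .
\end{cases}$$
Let $[w_k]$ be its free homotopy class. The value $a=1$ suffices in this section; other values are
used only in Section 4.

\begin{lem}\label{upper}
There is a constant $b>0$, depending only on $h$, $\sigma$ and $\gamma$, such that for all $\alpha>1$
$$2\pi+E_\alpha(w_k)\leq e^{abk^2(\alpha-1)}\Big(2\pi+2E(\sigma)+\frac ba\Big).$$
\end{lem}

\begin{proof}
The map $(s,\theta)\mapsto(|s|-ak^2,\theta)$ sends each of the caps $\{\pm s\geq ak^2\}$ conformally
onto the hemisphere $\{s\geq0\}$, and it multiplies lengths by
$\cosh s/\cosh(|s|-ak^2)\leq e^{ak^2}$. On the band between the caps,
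$|\nabla w_k|\leq\max|\gamma'|\cosh s\leq\max|\gamma'|\,e^{ak^2}$. Hence, for a suitable $b$,
$$1+|\nabla w_k|^2\leq e^{abk^2},\qquad
E(w_k)=2E(\sigma)+\frac{2\pi}{a}\int_0^1|\gamma'|^2\leq2E(\sigma)+\frac ba .$$
It remains to observe that
$2\pi+E_\alpha(w_k)\leq\max(1+|\nabla w_k|^2)^{\alpha-1}\big(2\pi+E(w_k)\big)$.
\end{proof}

\begin{lem}\label{long}
For every smooth $u\in[w_k]$ there is a smooth function $f:S^2\to\R$ with
$|\nabla f|\leq|\nabla u|$ and $\osc f\geq2k/L$.
\end{lem}

\begin{proof}
Since $S^2$ is simply connected, $P\circ w_k$ lifts to a map $W:S^2\to\R^3\setminus\Z^3$. Across the
band, $w_k$ runs $2k$ times through the loop $\gamma$. So, after an integer translation, $W$ maps the
two caps with degree $\pm1$ onto the spheres of radius $\frac14$ about $ke_1$ and $-ke_1$, and it maps
the band onto a curve. For each of the two points $n=\pm ke_1$, the map
$(W-n)/|W-n|:S^2\to S^2$ therefore has nonzero degree: the sphere about $n$ contributes $\pm1$, while
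the other sphere and the curve contribute $0$.

A homotopy from $w_k$ to $u$, composed with $P$, lifts to a homotopy in $\R^3\setminus\Z^3$ from $W$
to a lift $U$ of $P\circ u$. Thus $(U-n)/|U-n|$ has nonzero degree and is onto. In particular it
takes the value $(0,1,0)$. So the first coordinate $U_1$ takes both of the values $k$ and $-k$, and
we can take $f=U_1/L$.
\end{proof}

\subsection{The counter-example}

\begin{thm}\label{main}
Let $h$ be any Riemannian metric on $N=\T^3\#\T^3$ and let $\alpha_k=1+k^{-2}$. For large $k$, let
$u_k$ be a smooth minimizer of $E_{\alpha_k}$ in $[w_k]$. Then the $u_k$ are $\alpha_k$-harmonic and
$\sup_kE_{\alpha_k}(u_k)<\infty$. Moreover, there is $\delta>0$ such that, along every subsequence with
limit $v^0$ and bubbles $v^1,\dots,v^m$,
\begin{equation}\label{failure}
\liminf_{k\to\infty}E_{\alpha_k}(u_k)\geq\liminf_{k\to\infty}E(u_k)\geq\sum_{i=0}^mE(v^i)+\delta .
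\end{equation}
In particular, no subsequence satisfies the energy identity.
\end{thm}

\begin{proof}
The maps $u_k$ exist and are $\alpha_k$-harmonic by Theorem \ref{existence}. Since
$k^2(\alpha_k-1)=1$, Lemma \ref{upper} bounds $E_{\alpha_k}(u_k)\leq E_{\alpha_k}(w_k)$ independently of
$k$. By Lemma \ref{long}, Lemma \ref{loss} applies with $\ell=2/L$. Together with \eqref{compare},
this gives \eqref{failure}.
\end{proof}

\begin{rem}
By \eqref{failure}, no subsequence converges in $C^1(S^2)$, so blow-up does occur. Outside small
disjoint discs about the blow-up points the convergence is $C^1$. Hence the local form of the energy
identity fails on at least one of these discs.
\end{rem}

\section{\bf Examples with prescribed $\alpha$-energy}

For their metric, Li and Wang \cite{LW2} arrange that $E_{\alpha_k}(u_k)$ equals any given number
strictly between $2\Area_h(M)$ and $3\Area_h(M)$. Their idea of applying the intermediate value
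theorem in $\alpha$ combines with Lemma \ref{loss} to give the following statement.

\begin{thm}
Let $h$ be any metric on $N$ and let $\tau>2\Area_h(M)$. For suitable $\sigma$ and $a$, there are
numbers $\alpha_k>1$ tending to $1$ and smooth minimizers $u_k$ of $E_{\alpha_k}$ in $[w_k]$ such that
$E_{\alpha_k}(u_k)=\tau$ for all large $k$ and the conclusions of Theorem \ref{main} hold.
\end{thm}

\begin{proof}
Take a conformal diffeomorphism $S^2\to(M,h)$ of degree one which sends $z=0$ to $q$. Its energy is
$\Area_h(M)$. A cut-off in a chart of $M$ centred at $q$ makes it constant on $\{|z|\leq\epsilon\}$,
alters it only on $\{|z|\leq2\epsilon\}$, and keeps its gradient bounded as $\epsilon\to0$. A
translation in $s$, which preserves the energy, then gives an admissible $\sigma$ with
$2E(\sigma)<\tau$. Fix $a$ with $2E(\sigma)+b/a<\tau$.

For $1<\alpha<\alpha_0$ let $\varphi_k(\alpha)$ be the minimum of $E_\alpha$ in $[w_k]$. This function
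is nondecreasing. It is right continuous, as one sees by using a smooth minimizer of $E_\alpha$ as a
test map for nearby exponents. For left continuity, let $\beta_j\uparrow\alpha$. Minimizers of
$E_{\beta_j}$ are bounded in $W^{1,2\beta}$ for each $\beta\in(1,\alpha)$. So a subsequence converges
uniformly, and weakly in each of these spaces, to a map $u\in[w_k]$. Weak lower semicontinuity gives
$E_\beta(u)\leq\lim_j\varphi_k(\beta_j)$. Letting $\beta\uparrow\alpha$, we get
$\varphi_k(\alpha)\leq E_\alpha(u)\leq\lim_j\varphi_k(\beta_j)$, as required.

By Lemma \ref{upper} there is $c>0$ such that $\varphi_k(1+ck^{-2})<\tau$ for all large $k$. On the
other hand, Lemma \ref{long}, \eqref{potential} and \eqref{holder} with $\Omega=S^2$ give
$$\frac{2k}{L}\sqrt{\alpha-1}\leq C_0\big(2\varphi_k(\alpha)\big)^{\frac1{1+\alpha}},$$
so $\varphi_k(\alpha)\to\infty$ for each fixed $\alpha$. For large $k$ there is therefore
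$\alpha_k\in(1+ck^{-2},\alpha_0)$ with $\varphi_k(\alpha_k)=\tau$, and $\alpha_k\to1$ by monotonicity.
By Lemma \ref{long}, Lemma \ref{loss} applies to the corresponding minimizers with $\Lambda=\tau$
and $\ell=2\sqrt c/L$.
\end{proof}

\end{document}
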